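\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Weak differentiability with hysteresis: a short proof]{A short proof of weak
differentiability for a parabolic equation with hysteresis and $L^2$ controls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the heat equation with a source made up of a control and a hysteresis term.
Brokate, Fellner and Lang-Batsching showed that the state is a Bouligand and Newton
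differentiable function of the control in $L^{2+\eps}(0,T;L^\infty(\Omega))$.

We give a short proof based on the energy inequality for the linear heat equation, the
contraction principle and Sobolev's inequality. It needs neither a maximum principle nor
parabolic $L^q$ theory, and it yields the theorem for all square integrable controls, with
the same state space and the same derivatives.
\end{abstract}

\maketitle

\section{Introduction and problem setting}

The purpose of this note is to give an elementary proof of the main theorem of \cite{BFL},
which describes how the solution of a heat equation with hysteresis responds to a change
of the source.

For a bounded domain $\Omega\subset\mathbb{R}^n$ with boundary $\Gamma$ and for $T>0$, put
$\Omega_T=\Omega\times(0,T)$ and $\Gamma_T=\Gamma\times(0,T)$. The state $y$ belonging to a
control $u\in L^2(\Omega_T)$ is determined by
\begin{subequations}\label{state}
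\begin{alignat}{2}
y_t-\Delta y&=u+\cW[y]&\qquad&\text{in }\Omega_T,\\
\cB[y]&=0&&\text{on }\Gamma_T,\\
y(\cdot,0)&=y_0&&\text{in }\Omega,
\end{alignat}
\end{subequations}
where $\cB[y]=0$ stands for mixed Dirichlet--Neumann conditions. The memory term acts
separately at each point of $\Omega$:
\begin{equation}\label{W}
\cW[y](x,t)=\cV[y(x,\cdot)](t).
\end{equation}
Throughout, $\cV:C[0,T]\to C[0,T]$ is an operator such that, for some $L>0$,
\begin{equation}\label{Vlip}
|\cV[v](t)-\cV[\tilde v](t)|\le L\|v-\tilde v\|_{\infty,t},
\qquad \|v\|_{\infty,t}:=\max_{0\le s\le t}|v(s)|,
\end{equation}
for all $v,\tilde v\in C[0,T]$ and $t\in[0,T]$. The play operator is the basic example; others
can be found in \cite{BS,Vis}.

Problem \eqref{state} is uniquely solvable \cite{Vis}, and we write $y=Su$. Since $\cV$ is
not smooth, one cannot expect $S$ to have a Fr\'echet derivative. The natural approximation
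of $S(u+h)-Su$ is the solution $d$ of the \textbf{first order problem}
\begin{subequations}\label{first}
\begin{alignat}{2}
d_t-\Delta d&=h+D[d]&\qquad&\text{in }\Omega_T,\\
\cB[d]&=0&&\text{on }\Gamma_T,\\
d(\cdot,0)&=0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
The possibly nonlinear operator $D$ applies a generalised derivative of $\cV$ at each $x$.

Directional derivatives of scalar hysteresis operators were obtained by Brokate and
Krej\v{c}\'{\i} \cite{BK}, and Bouligand and Newton derivatives of the play and the stop by
Brokate \cite{B}. Directional differentiability of parabolic solution operators is treated in
\cite{MS} for nonsmooth sources without memory, and in \cite{Mun} for a stop operator driven
by a scalar functional of the state. For \eqref{state}, Brokate, Fellner and Lang-Batsching
\cite{BFL} established Bouligand and Newton differentiability of $S$ on
$L^{2+\eps}(0,T;L^\infty(\Omega))$ for small $\eps>0$. We take the setting and the
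construction of the derivatives from their paper and prove the following; the full statement
is Theorem~\ref{main}.
\medskip

\noindent\textbf{Theorem} (Differentiability for $L^2$ controls).\hfill\\
\emph{Under the hypotheses of \cite{BFL} for the Bouligand resp.\ the Newton case, the mapping
\[
S:L^2(\Omega_T)\to H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;V)
\]
is Bouligand resp.\ Newton differentiable, and its derivative is obtained by solving
\eqref{first}. In particular, this holds on $L^{2+\eps}(0,T;L^\infty(\Omega))$ for every
$\eps\ge0$.}
\medskip

Here $V\subset H^1(\Omega)$ incorporates the Dirichlet condition. The difficulty is that the
remainder of $\cV$ at $y(x,\cdot)$ is small compared with the time derivative of the
increment, but not uniformly in $x$. In \cite{BFL} this is overcome by bounding $d$ in
$L^\infty(\Omega_T)$, through the maximum principle, and $d_t$ in $L^{2+\eps}(\Omega_T)$,
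through maximal parabolic regularity for mixed boundary conditions. Our proof differs in three
respects.

-- Both of these bounds are dispensed with. The points $x$ where the remainder is not yet small
form a set of small measure. There we use only \eqref{Vlip} and the inequality
$\max\eta^2\le2\int|\eta\eta'|$ for $\eta(0)=0$. One factor on the right carries no time
derivative, and Sobolev's inequality prevents that factor from concentrating on a small set.

-- We evaluate the remainder at the true increment $S(u+h)-Su$ instead of at $d$. The
Bouligand and the Newton case then become the same computation.

-- A single contraction argument supplies existence, uniqueness and stability for both
\eqref{state} and \eqref{first}.
\medskip

The individual devices are familiar. Regarding the true increment as a solution of a perturbed
linearised equation is the usual route to nonsmooth implicit function theorems; see \cite{Kru}
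for such theorems in infinite dimensions. Discarding a small set with the help of extra
integrability is the norm gap argument for superposition operators \cite{HIK,Ulb}, see also
\cite{Sch}. Our estimate on that set is an elementary substitute for the compact embedding of
the state space into $L^2(\Omega;C[0,T])$, which \cite{BFL} quotes from \cite{Vis} in
connection with existence. What we add is the observation that the norm gap is needed only for
the increment itself, where the energy space provides it, and not for its time derivative.

Section~\ref{sec:S} introduces the spaces and the mapping $S$. Section~\ref{sec:aux} states the
auxiliary estimate, whose proof is given in Section~\ref{sec:proof}.
Section~\ref{sec:first} contains the hypotheses on $\cV$ and solves \eqref{first}.
The theorem is proved in Section~\ref{sec:main}.

\section{The control-to-state mapping $S$}\label{sec:S}

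It is enough that $\Omega$ is a bounded Lipschitz domain. We impose homogeneous Dirichlet
conditions on a set $\Gamma_D\subset\Gamma$ of positive surface measure and homogeneous
Neumann conditions on its complement, which may be empty. Let
\[
V=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\},
\]
and fix $y_0\in V$. By the inequalities of Sobolev and Poincar\'e, there are $q>2$ and $c>0$
with $\|v\|_{L^q(\Omega)}\le c\|\nabla v\|_{L^2(\Omega)}$ on $V$. With
$\alpha=\frac12-\frac1q>0$, H\"older's inequality gives
\begin{equation}\label{sob}
\|v\|_{L^2(E)}\le c\,|E|^{\alpha}\|\nabla v\|_{L^2(\Omega)}
\qquad\text{for $v\in V$ and measurable $E\subset\Omega$.}
\end{equation}

The spaces of controls and states are
\[
X=L^2(\Omega_T),\qquad Y=H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;V).
\]
By Poincar\'e's inequality, the usual norm of $Y$ is equivalent to
\[
\|z\|_Y=\max\Big\{\|z_t\|_X,\ \esssup_{0<t<T}\|\nabla z(\cdot,t)\|_{L^2(\Omega)}\Big\}.
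\]
For $z\in Y$ and $g\in X$, the equations $z_t-\Delta z=g$, $\cB[z]=0$ mean that
\[
\iO (z_t\varphi+\nabla z\cdot\nabla\varphi)\,dx=\iO g\varphi\,dx
\qquad\text{for all $\varphi\in V$ and a.e.\ $t$.}
\]

We abbreviate $z(x)=z(x,\cdot)$. Since
\begin{equation}\label{fibre}
Y\subset H^1(0,T;L^2(\Omega))=L^2(\Omega;H^1(0,T))\subset L^2(\Omega;C[0,T]),
\end{equation}
every $z\in Y$ satisfies $z(x)\in H^1(0,T)$ for a.e.\ $x$. As $\cV$ is Lipschitz continuous
on $C[0,T]$ and $\Omega$ is bounded, \eqref{W} defines an operator
$\cW:Y\to L^2(\Omega;C[0,T])\subset X$. From now on we set
\[
K=2e^{2L^2T^2}.
\]

\begin{thm}[cf.\ {\cite[Theorems X.1.1, X.1.2]{Vis}}]\label{well}
Each $u\in X$ determines exactly one solution $Su\in Y$ of \eqref{state}, and
\begin{equation}\label{Slip}
\|S(u+h)-Su\|_Y\le K\|h\|_X\qquad\text{for all }u,h\in X.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Vlip}, Lemma~\ref{aux} below applies to $F=\cW$.
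\end{proof}

\section{An auxiliary parabolic estimate for sources with memory}\label{sec:aux}

Both \eqref{state} and \eqref{first} have the form
\begin{equation}\label{gen}
z_t-\Delta z=f+F[z],\qquad \cB[z]=0,\qquad z(\cdot,0)=z_0,
\end{equation}
with an operator $F:Y\to X$ such that, for all $z,\tilde z\in Y$,
\begin{equation}\label{Flip}
|F[z]-F[\tilde z]|(x,t)\le L\|z(x)-\tilde z(x)\|_{\infty,t}
\qquad\text{a.e.\ in }\Omega_T.
\end{equation}

\begin{lem}[Solvability and stability]\label{aux}
Let $F:Y\to X$ satisfy \eqref{Flip}, and let $z_0\in V$. For each $f\in X$, problem
\eqref{gen} has exactly one solution $z\in Y$. If $\tilde z$ is the solution for
$\tilde f\in X$, with the same $F$ and $z_0$, then
\[
\|z-\tilde z\|_Y\le K\|f-\tilde f\|_X.
\]
\end{lem}

The proof is in Section~\ref{sec:proof}. Note that $K$ is the same for all such $F$.

\section{The first order problem}\label{sec:first}

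\subsection*{The two notions of derivative}
Let $G:Z_1\to Z_2$ be a mapping between normed spaces. It is \textbf{Bouligand
differentiable} if all directional derivatives $G^{BD}[u;h]$ exist and, at every $u$,
\[
\|G(u+h)-G(u)-G^{BD}[u;h]\|=o(\|h\|)\qquad\text{as }h\to0.
\]
A \textbf{Newton derivative} of $G$ assigns to each $u$ a nonempty set
$G^{ND}[u]\subset\cL(Z_1;Z_2)$ of bounded linear operators so that, at every $u$,
\[
\sup_{M\in G^{ND}[u+h]}\|G(u+h)-G(u)-Mh\|=o(\|h\|)\qquad\text{as }h\to0.
\]

Let $H_*=\{\eta\in H^1(0,T):\eta(0)=0\}$, with the norm $\|\eta\|_*=\|\eta'\|_{L^2(0,T)}$.
In addition to \eqref{Vlip}, we make one of the following assumptions.

\begin{ass}[Bouligand case]\label{assB}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item For all $v,\eta\in C[0,T]$ and $t\in[0,T]$, the quotient
$(\cV[v+\lambda\eta](t)-\cV[v](t))/\lambda$ has a limit $\cV^{BD}[v;\eta](t)$ as
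$\lambda\downarrow0$.
\item For each $v\in H^1(0,T)$, as $\eta\to0$ in $H_*$,
\[
\|\cV[v+\eta]-\cV[v]-\cV^{BD}[v;\eta]\|_{L^2(0,T)}=o(\|\eta\|_*).
\]
\end{enumerate}
\end{ass}

\begin{ass}[Newton case]\label{assN}
We are given a mapping
\[
\cV^{ND}:C[0,T]\toto\cL(C[0,T];L^\infty(0,T))
\]
subject to two conditions.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item If $v,\eta\in C[0,T]$ and $M\in\cV^{ND}[v]$, then $|(M\eta)(t)|\le L\|\eta\|_{\infty,t}$
for a.e.~$t$.
\item For each $v\in H^1(0,T)$, as $\eta\to0$ in $H_*$,
\[
\sup_{M\in\cV^{ND}[v+\eta]}\|\cV[v+\eta]-\cV[v]-M\eta\|_{L^2(0,T)}=o(\|\eta\|_*).
\]
\end{enumerate}
\end{ass}

These conditions follow from Assumptions 1 and 2 of \cite{BFL}, respectively. Parts (i) are
taken from there. In place of (ii), \cite{BFL} requires for all $1<p<\infty$ and
$1\le r<\infty$ that the $L^r$ norm of the remainder be at most
\[
\rho_{v,p,r}(\|\eta\|_{\infty,T})\big(\|\eta'\|_{L^p(0,T)}+|\eta(0)|\big),
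\qquad\text{where }\lim_{s\to0}\rho_{v,p,r}(s)=0.
\]
The case $p=r=2$ implies (ii), because $\|\eta\|_{\infty,T}\le\sqrt T\|\eta\|_*$ on $H_*$.

\subsection*{The operators $\cW^{BD}$ and $\cW^{ND}$}
Let $y\in Y$. Following \cite{BFL}, in the Bouligand case we put
\[
\cW^{BD}[y;d](x,t)=\cV^{BD}[y(x);d(x)](t).
\]
In the Newton case, $\cW^{ND}[y]$ is the set of all operators of the form
\[
D[d](x,t)=\big(M(x)d(x)\big)(t),\qquad M(x)\in\cV^{ND}[y(x)]\ \text{ for a.e.\ }x,
\]
which take measurable functions $d:\Omega\to C[0,T]$ to measurable functions on $\Omega_T$.
As in \cite{BFL}, it is part of the hypothesis in the Newton case that these sets are nonempty.
For the play operator, all hypotheses of both cases are verified in \cite{B}; see
\cite[Section~4]{BFL}.

\subsection*{Solvability of the first order problem}

\begin{lem}\label{firstwell}
Let $y\in Y$, and let $D=\cW^{BD}[y;\cdot\,]$ resp.\ $D\in\cW^{ND}[y]$. Then $D$ maps $Y$
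to $X$, satisfies \eqref{Flip}, and $D[0]=0$. For each $h\in X$, problem \eqref{first} has
exactly one solution $d=P_D(h)\in Y$, and
\begin{equation}\label{Plip}
\|P_D(h)-P_D(\tilde h)\|_Y\le K\|h-\tilde h\|_X\qquad\text{for all }h,\tilde h\in X.
\end{equation}
The mapping $P_D$ is positively homogeneous in the Bouligand case and belongs to $\cL(X;Y)$
in the Newton case.
\end{lem}

\begin{proof}
In the Bouligand case, $D[d]$ is the a.e.\ limit of $j(\cW[y+d/j]-\cW[y])$ as $j\to\infty$.
These quotients are measurable and satisfy \eqref{Flip} as operators in $d$, and both
properties pass to the limit. In the Newton case, $D[d]$ is measurable by definition, and
\eqref{Flip} follows from linearity and Assumption~\ref{assN}(i). In both cases $D[0]=0$, so
$D[d]\in X$ by \eqref{Flip} and \eqref{fibre}. Now apply Lemma~\ref{aux}. By uniqueness,
$P_D$ inherits positive homogeneity resp.\ linearity from $D$.
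\end{proof}

\section{Bouligand and Newton differentiability of $S$}\label{sec:main}

\begin{thm}\label{main}
Let $\cV$ satisfy \eqref{Vlip}, and let $S:X\to Y$ be the solution operator of \eqref{state}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm]
\item Under Assumption~\ref{assB}, $S$ is Bouligand differentiable, with
\[
S^{BD}[u;h]=P_D(h),\qquad D=\cW^{BD}[Su;\cdot\,].
\]
\item Under Assumption~\ref{assN}, with nonempty sets $\cW^{ND}[y]$, a Newton derivative of
$S$ is
\[
S^{ND}[u]=\{P_D:D\in\cW^{ND}[Su]\}.
\]
\end{enumerate}
Both statements remain true for the restriction of $S$ to any normed space continuously
embedded in $X$, in particular to $L^{2+\eps}(0,T;L^\infty(\Omega))$ for every $\eps\ge0$.
\end{thm}

\begin{proof}
Fix $u\in X$, let $h_k\to0$ in $X$ with $h_k\ne0$, and put
\[
y=Su,\qquad \eta_k=S(u+h_k)-y.
\]
In case (a) let $D_k=\cW^{BD}[y;\cdot\,]$. In case (b) let $D_k\in\cW^{ND}[y+\eta_k]$ be
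arbitrary. We claim that
\begin{equation}\label{claim}
\frac{\|\eta_k-P_{D_k}(h_k)\|_Y}{\|h_k\|_X}\to0.
\end{equation}
This is (b). It also gives (a): taking $h_k=\lambda_kh$ with $\lambda_k\downarrow0$ and using
positive homogeneity identifies $P_D(h)$ as the directional derivative. The last assertion
follows since a term which is $o(\|h\|_X)$ is also $o(\|h\|)$ for any stronger norm.

As the sequences are arbitrary, it suffices to prove \eqref{claim} along a subsequence. We have
$\eta_k(x)\in H_*$ for a.e.\ $x$, and by \eqref{Slip}
\[
\iO\|\eta_k(x)\|_*^2\,dx=\|\partial_t\eta_k\|_X^2\le\|\eta_k\|_Y^2\le K^2\|h_k\|_X^2\to0.
\]
We may therefore assume that $\|\eta_k(x)\|_*\to0$ for a.e.\ $x$.
\smallskip

\emph{Step 1: Reduction to the remainder of $\cW$.} Let
\[
R_k=\cW[y+\eta_k]-\cW[y]-D_k[\eta_k]\in X.
\]
Subtracting the two state equations gives
\[
\partial_t\eta_k-\Delta\eta_k=(h_k+R_k)+D_k[\eta_k],\qquad
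\cB[\eta_k]=0,\qquad\eta_k(\cdot,0)=0.
\]
This says that $\eta_k=P_{D_k}(h_k+R_k)$. Hence, by \eqref{Plip},
\begin{equation}\label{reduce}
\|\eta_k-P_{D_k}(h_k)\|_Y\le K\|R_k\|_X.
\end{equation}

\emph{Step 2: The remainder is small outside a small set.} Fix $\delta>0$ and consider the
measurable sets
\[
E_k=\big\{x\in\Omega:\|R_k(x)\|_{L^2(0,T)}>\delta\|\eta_k(x)\|_*\big\}.
\]
Part (ii) of the assumption, with $v=y(x)$ and $\eta=\eta_k(x)$, shows that almost every $x$
lies in only finitely many $E_k$. Thus $|E_k|\to0$ by dominated convergence. By the definition
of $E_k$,
\begin{equation}\label{good}
\int_{\Omega\setminus E_k}\int_0^TR_k^2\,dt\,dx\le\delta^2\|\eta_k\|_Y^2.
\end{equation}

\emph{Step 3: The small set contributes little.} Both $\cW$ and $D_k$ satisfy \eqref{Flip},
and $D_k[0]=0$. Since $\eta_k(x,t)^2=2\int_0^t\eta_k\,\partial_t\eta_k\,ds$, we obtain,
a.e.\ in $\Omega_T$,
\[
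R_k(x,t)^2\le4L^2\|\eta_k(x)\|_{\infty,T}^2
\le8L^2\int_0^T|\eta_k\,\partial_t\eta_k|(x,s)\,ds.
\]
Integrate over $E_k\times(0,T)$, use the Cauchy--Schwarz inequality, and apply \eqref{sob} to
$\eta_k(\cdot,t)$ for a.e.\ $t$. This gives
\begin{equation}\label{bad}
\begin{split}
\int_{E_k}\int_0^TR_k^2\,dt\,dx
&\le8L^2T\,\|\eta_k\|_{L^2(E_k\times(0,T))}\|\partial_t\eta_k\|_X\\
&\le8cL^2T^{3/2}|E_k|^\alpha\|\eta_k\|_Y^2.
\end{split}
\end{equation}

Combining \eqref{reduce}, \eqref{good}, \eqref{bad} and $\|\eta_k\|_Y\le K\|h_k\|_X$, we find
\[
\frac{\|\eta_k-P_{D_k}(h_k)\|_Y}{\|h_k\|_X}
\le K^2\big(\delta^2+8cL^2T^{3/2}|E_k|^\alpha\big)^{1/2}.
\]
The right side tends to $K^2\delta$, and $\delta>0$ was arbitrary. This proves \eqref{claim}.
\end{proof}

\begin{rem}
In the Newton case, the choice of increment in Step 1 matters. Assumption~\ref{assN}(ii) pairs
the increment $\eta$ with operators in $\cV^{ND}[v+\eta]$, and $D_k$ is taken at the perturbed
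state $y+\eta_k$. So the assumption applies directly to $\eta_k(x)$. It does not apply directly
to the solution $d(x)$ of the first order problem, which is the increment used in \cite{BFL}.
\end{rem}

\section{Proof of the auxiliary estimate}\label{sec:proof}

We quote one classical fact about the linear heat equation. For $g\in X$ and $z_0\in V$ there
is exactly one $z\in Y$ with
\begin{equation}\label{heat}
z_t-\Delta z=g,\qquad\cB[z]=0,\qquad z(\cdot,0)=z_0,
\end{equation}
and if $z_0=0$, then for $0\le t\le T$
\begin{equation}\label{energy}
\int_0^t\!\!\iO z_t^2\,dx\,ds+\iO|\nabla z(x,t)|^2\,dx\le\int_0^t\!\!\iO g^2\,dx\,ds.
\end{equation}
See, for example, \cite[Th\'eor\`eme 3.6]{Bre}, applied in $L^2(\Omega)$ to the functional
$\frac12\iO|\nabla v|^2\,dx$ with domain $V$. Inequality \eqref{energy} is the energy identity,
obtained by testing with $z_t$, combined with $2gz_t\le g^2+z_t^2$.

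\begin{proof}[Proof of Lemma~\ref{aux}]
Write $z^g$ for the solution of \eqref{heat}, and put $\Phi(g)=F[z^g]$. Then $z\in Y$ solves
\eqref{gen} if and only if $z=z^g$ for some $g\in X$ with
\begin{equation}\label{fix}
g=f+\Phi(g).
\end{equation}
Let $g,\tilde g\in X$. The difference $w=z^g-z^{\tilde g}$ solves \eqref{heat} with source
$g-\tilde g$ and initial value zero. In particular,
$\|w(x)\|_{\infty,t}^2\le T\int_0^tw_t(x,s)^2\,ds$. Hence \eqref{Flip} and \eqref{energy}
give, for a.e.\ $t$,
\begin{equation}\label{volt}
\iO|\Phi(g)-\Phi(\tilde g)|^2(x,t)\,dx\le L^2T\int_0^t\!\!\iO|g-\tilde g|^2\,dx\,ds.
\end{equation}
Following Bielecki \cite{Bie}, we equip $X$ with the equivalent norm
\[
\|g\|_\mu^2=\int_0^Te^{-\mu t}\iO g^2\,dx\,dt,\qquad\mu=4L^2T.
\]
Multiply \eqref{volt} by $e^{-\mu t}$ and integrate over $(0,T)$. By Fubini's theorem and
$\int_s^Te^{-\mu t}\,dt\le e^{-\mu s}/\mu$,
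\[
\|\Phi(g)-\Phi(\tilde g)\|_\mu\le\tfrac12\|g-\tilde g\|_\mu.
\]
Thus \eqref{fix} has exactly one solution by the contraction principle. The solutions
$g,\tilde g$ belonging to $f,\tilde f$ satisfy $\|g-\tilde g\|_\mu\le2\|f-\tilde f\|_\mu$.
Using \eqref{energy} once more, we conclude that
\[
\|z^g-z^{\tilde g}\|_Y\le\|g-\tilde g\|_X\le e^{\mu T/2}\|g-\tilde g\|_\mu
\le K\|f-\tilde f\|_X.\qedhere
\]
\end{proof}

\end{document}
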